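\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\phiv}{\phi^{\sf V}}
\newcommand{\eps}{\epsilon}

\title{Square-Root Hardness of Small-Set Vertex Expansion\\ without the Small-Set Expansion Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex expansion of a set $S$ is $|\partial^V(S)|/|S|$, where $\partial^V(S)$ is the set of its outside neighbors. Suppose that a graph of maximum degree $d$ has a set containing a $\delta$ fraction of the vertices with vertex expansion $\phi$. It has been conjectured that one cannot efficiently find a set of similar size with expansion much below $\sqrt{\phi\log d\log(1/\delta)}$. Even for $\delta=1/2$, the known lower bound assumes the Small-Set Expansion Hypothesis.

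We prove the conjectured bound as an NP-hardness result, up to a doubly logarithmic factor, for all $d$ that are at least quasi-polynomial in $1/(\phi\delta)$. It is NP-hard to distinguish small-set vertex expansion at most $\phi$ from
\[
\Omega\left(\min\left\{1,\ \frac{\sqrt{\phi\log d\log(1/\delta)}}{\log\log(1/(\phi\delta))}\right\}\right).
\]
In this range, the Cheeger-type algorithm of Louis, Raghavendra and Vempala is therefore optimal up to a factor $O(\log\log(1/\phi))$, unless P${}={}$NP.

The proof is a black-box amplification of the recent constant-factor hardness of Uniform Sparsest Cut. Its main tool is an isoperimetric lemma for symmetrized products of Markov chains.
\end{abstract}

\section{Introduction}

Cheeger's inequality turns a set of edge expansion $\phi$ into an efficiently computable set of edge expansion $O(\sqrt\phi)$. The same square root appears throughout graph partitioning, and a basic question is whether it belongs to the problems or only to our algorithms.

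We study this question for vertex expansion. For a graph $G=(V,E)$ and $S\subseteq V$, let $\partial^V(S)$ consist of the vertices outside $S$ with a neighbor in $S$, and put
\[
\phiv(S)=\frac{|\partial^V(S)|}{|S|},\qquad
\phiv(G)=\min_{0<|S|\le |V|/2}\phiv(S),\qquad
\phiv_\delta(G)=\min_{|S|=\lfloor\delta|V|\rfloor}\phiv(S).
\]
Computing $\phiv_\delta$ is the Small-Set Vertex Expansion problem (SSVE).

In graphs of maximum degree $d$, Louis, Raghavendra and Vempala \cite{LRV} find a set of expansion $O(\sqrt{\phiv(G)\log d})$. They prove a matching lower bound under the Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer \cite{RS}. Ghoshal and Louis \cite{GL} ask how the best guarantee for SSVE depends jointly on $\phi$, $d$ and $\delta$. They record the conjecture that $\phiv_\delta\le\phi$ is hard to distinguish from $\phiv_\delta\gtrsim\sqrt{\phi\log d\log(1/\delta)}$, which they expect to follow from SSEH.

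The recent proof of the Unique Games Conjecture \cite{UG} does not make these bounds unconditional, since the known implication goes from SSEH to Unique Games. Without SSEH, one knows that Uniform Sparsest Cut is NP-hard to approximate within any constant \cite{USC}, and that such gaps persist for balanced cuts in cubic graphs \cite{Bon}. These statements do not relate the size of the gap to $\phi$, $d$ or $\delta$. We therefore ask:
\begin{center}
$\triangleright$ \emph{Does} P${}\ne{}$NP \emph{alone force the loss $\sqrt{\phi\log d\log(1/\delta)}$?}
\end{center}

\subsection{Our Results}

The answer is yes, up to a doubly logarithmic factor, when the degree is not too small.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. Fix $\phi,\delta\in(0,1/2]$, put $X=1/(\phi\delta)$, and fix $d$ with $\log d\ge C(\log X\cdot\log\log X)^2$. Given an $N$-vertex graph $G$ of maximum degree at most $d$, it is NP-hard to distinguish between:
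\begin{itemize}
\item {\bf YES}: $\phiv_\delta(G)\le\phi$.
\item {\bf NO}: every set $S$ with $|S|=aN$, where $X^{-2}\le a\le 1/2$, satisfies
\[
\phiv(S)\ge c\min\left\{1,\ \frac{\sqrt{\phi\log d\log(1/a)}}{\log\log X}\right\}.
\]
\end{itemize}
\end{theorem}

Taking $a=\delta$ gives the conjectured expression. Since the NO case covers a wide range of sizes, the theorem also applies to bi-criteria algorithms. For ordinary vertex expansion we obtain the following.

\begin{corollary}\label{cor:lrv}
There are absolute constants $c,C>0$ such that the following holds unless {\rm P}${}={}${\rm NP}. Fix $\phi\in(0,1/4]$ and $d$ with $\log d\ge C(\log\frac1\phi\cdot\log\log\frac1\phi)^2$. No polynomial-time algorithm, given a graph of maximum degree at most $d$ with $\phiv(G)\le\phi$, always finds a nonempty set of at most half the vertices with vertex expansion at most
\[
c\min\left\{1,\ \frac{\sqrt{\phi\log d}}{\log\log(1/\phi)}\right\}.
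\]
\end{corollary}

Together with \cite{LRV}, this determines the approximation curve of vertex expansion up to a factor $O(\log\log(1/\phi))$ for $\log d$ between $\tilde O(\log^2(1/\phi))$ and $1/\phi$.

\begin{remark}
The only hardness result we use is that of the preprint \cite{USC}, in the form given by Bonnet \cite{Bon}; see Theorem~\ref{thm:start}. We do not prove SSEH, and two parts of the conjecture remain open. One is the factor $\log\log X$. The other is the range of small degrees. For constant $d$, vertex and edge expansion agree up to constants, so that range contains the question of whether Cheeger's inequality for edges is optimal.
\end{remark}

\subsection{Related Works}

\paragraph{Algorithms.}
Feige, Hajiaghayi and Lee \cite{FHL} approximate vertex expansion within $O(\sqrt{\log N})$. For SSVE, Louis and Makarychev \cite{LM} give the bi-criteria bound $\tilde O(1/\delta)\sqrt{\phi\log d}$. Ghoshal and Louis \cite{GL} achieve $O(\sqrt{\phi\log d\log(1/\delta)})+\tilde O(d\log^2(1/\delta))\phi$. Our lower bound has the form of their first term, although their second term dominates in our range of degrees.

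\paragraph{Hardness.}
The closest earlier results are the SSEH-based square-root lower bounds of \cite{RST} for edges and \cite{LRV} for vertices. Before \cite{USC}, standard worst-case assumptions were known only to exclude approximation schemes for bisection and uniform sparsest cut \cite{Khot,AMS}.

\paragraph{Techniques.}
We use random permutations of coordinates for the same purpose as \cite{RST}: to rule out sets that depend on a few fixed coordinates. Enlarging a set by modifying a random point one coordinate at a time goes back to Marton's coupling \cite{Mar}. Our version is closest to the online tampering arguments of Etesami, Mahloujifar and Mahmoody \cite{EMM}. The final degree reduction is a zig-zag product \cite{RVW}.

\section{Overview}

A long-code reduction from Unique Games inherits every sparse cut of the constraint graph, which is why earlier lower bounds needed SSEH. We start instead from a gap that already holds for all cuts, and amplify it with two operations on Markov chains.

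\subsection{The Two Operations}

The \emph{exchange chain} makes each state either active or dormant, with a $\beta$ fraction dormant. A dormant state can be replaced by any other dormant state. It can also become active by moving along an edge of the original chain.

The \emph{symmetrized product} runs many copies of a chain in parallel and forgets their order. It may also resample a few copies.

In the YES case, the planted set of the product consists of the tuples with unusually many active coordinates in the old planted set. A coordinate must be dormant and nearby before it can enter that set, so the boundary is proportional to $\beta$. In the NO case, a statistic that sums over the coordinates changes by about $\sqrt\beta$ standard deviations in one step. The best of $d$ steps changes it by $\sqrt{\beta\log d}$. We must show that no set does much better than such statistics.

\subsection{Proof Sketch of the Steering Lemma}

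Let $A$ be a set of measure $e^{-D}$ in the product. Start from a random point and generate a neighbor one coordinate at a time, biasing each move towards $A$. Each bias uses up some likelihood ratio, and degree $d$ provides a total logarithmic budget $L\approx\log d$.

Suppose that the original chain expands tiny sets by a factor $k$ using likelihood ratio $\exp(\ell\log^2k)$. We show that, for a parameter $T$ of our choice, one unit of entropy can then be converted into a gain of $\beta T$ in the log-probability of reaching $A$. Each unit of gain costs $\ell T$ units of budget. The total gain is about
\[
\min\{\beta TD,\ L/(\ell T)\},
\]
which equals $\sqrt{\beta LD/\ell}$ for the best $T$. Symmetry ensures that most coordinates carry very little entropy, so that only tiny sets of the original chain matter.

It remains to make $\ell$ small. One product applied to a fixed constant gap gives expansion up to $K$ with $\ell=\operatorname{polylog}K$. Three more rounds reduce the expansion of the planted set to $O(1)$ and reduce $\ell$ to $O((\log\log K)^2)$.

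\section{Preliminaries}

Logarithms are natural. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants.

\subsection{Chains}

A \emph{chain} is a finite set $\Omega$ with a symmetric probability distribution $w$ on $\Omega^2$ whose marginal $\mu$ is positive. We write $P(y,x)=w(y,x)/\mu(y)$ and always require $P(y,y)\ge1/2$. A \emph{buffered set} is a pair $S\subseteq S^+$ with $w(S\times(\Omega\setminus S^+))=0$. For $F:\Omega\to[0,1]$ and $Q\ge1$, define
\[
N_Q(F)=\E_{y\sim\mu}\min\{1,\ Q\cdot PF(y)\},
\]
and write $N_Q(B)=N_Q(\one_B)$. This is roughly the measure of the neighborhood of $B$ when every state keeps $Q$ random neighbors.

\subsection{The Starting Point}

\begin{theorem}[\cite{USC}; Lemma 3 of \cite{Bon}]\label{thm:start}
Let $\eta=1/40000$. For every integer $h\ge1$ there are a constant $W$ and a polynomial-time reduction from {\rm 3SAT} to graphs $(V,E)$ with positive rational edge weights $\omega$ of total weight at most $W$, such that:
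\begin{itemize}
\item {\bf YES}: some cut of weight at most $1$ has at least $\eta|V|$ vertices on each side.
\item {\bf NO}: every cut $(S,V\setminus S)$ has weight at least $h|S||V\setminus S|/|V|^2$.
\end{itemize}
\end{theorem}

We use this for a single absolute constant $h$, so the dependence of $W$ on $h$ does not matter.

\subsection{Entropy Facts}

A \emph{density} is a function $f\ge0$ with $\E_\mu f=1$. Its entropy is $\Ent f=\E f\log f=\E\Psi(f)$, where $\Psi(t)=t\log t-t+1$. For $M\ge e$ and $0\le1+t\le2M$, we have
\begin{equation}\label{eq:psi}
\min\{t^2,|t|\}\lesssim\Psi(1+t)\lesssim\min\{t^2,|t|\log M\}.
\end{equation}
Moreover $\min\{t^2,|t|\}\lesssim(\sqrt{1+t}-1)^2$ and $\E(\sqrt f-1)^2\le2\Var\sqrt f$. Hence every density $f\le2M$ satisfies
\begin{equation}\label{eq:hell}
\Ent f\lesssim\log M\cdot\Var\sqrt f.
\end{equation}

\begin{fact}\label{fact:sym}
Let $F:\Omega^j\to[0,1]$ be symmetric, with mean $p>0$ under $\mu^j$. Then the marginal of $F/p$ on one coordinate has entropy at most $\log(1/p)/j$.
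\end{fact}
\begin{proof}
The $j$ marginal entropies are equal. By superadditivity, their sum is at most $\Ent(F/p)\le\log(1/p)$.
\end{proof}

\begin{fact}\label{fact:markov}
If $\E e^{-I}\le1$, then $\Pr[I\ge t]\le11\,\E[I]/t$ for all $t\ge1/5$.
\end{fact}
\begin{proof}
The function $\rho(t)=t-1+e^{-t}$ is nonnegative, and $\rho(t)\ge t/11$ for $t\ge1/5$. Since $\E\rho(I)\le\E I$, Markov's inequality applies.
\end{proof}

\section{Pushes and the Exchange Chain}

\subsection{Pushes}

\begin{definition}
Let $y$ be a random input, and let $P(y,\cdot)$ be a kernel whose output has law $\mu$. A \emph{$(\lambda,L)$-push with gain $\gamma$} for a density $f$ is a kernel $\kappa\le e^LP$ such that, for $x\sim\kappa(y,\cdot)$:
\begin{enumerate}
\item[(i)] $f(x)$ has mean $1+\gamma$ and stochastically dominates the law of $f$ under $\mu$;
\item[(ii)] $\E\big[f(x)\log\frac{\kappa(y,x)}{P(y,x)}\big]\le\lambda\gamma$.
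\end{enumerate}
For a chain, the input is $y\sim\mu$.
\end{definition}

\begin{lemma}\label{lem:boost}
Let $f$ be a density on a chain and let $\lambda\ge1$. Let $u(y,x)\ge0$ vanish unless $f(x)>f(y)$. Suppose that $U(y):=\sum_xP(y,x)u(y,x)\le1/2$ and $\log(1+u)\le L$, and that on the support of $u$,
\begin{equation}\label{eq:price}
f(x)\log(1+u(y,x))\le\lambda\,(f(x)-f(y)).
\end{equation}
Then $f$ has a $(10\lambda,L)$-push with gain $\gamma=\sum_{y,x}w(y,x)u(y,x)(f(x)-f(y))$.
\end{lemma}
\begin{proof}
Put $\kappa(y,x)=P(y,x)(1+u(y,x))-U(y)\one_{x=y}$. This moves mass from the self-loop to states with larger $f$, which gives (i).

For (ii), the off-diagonal terms contribute
\[
\sum w\,f(x)(1+u)\log(1+u)\le\sum w\,u\,f(x)+\lambda\gamma.
\]
With $q=P(y,y)\ge1/2$, we have $(q-U)\log(1-U/q)\le-U+2U^2$. Splitting $U$ according to whether $u\le1$ gives
\[
U^2\le2\sum_xP\,u\min\{u,1\}\le4\sum_xP\,u\log(1+u).
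\]
By \eqref{eq:price}, the diagonal terms thus contribute at most $-\sum w\,u\,f(y)+8\lambda\gamma$. The total is at most $(1+9\lambda)\gamma$.
\end{proof}

\begin{lemma}\label{lem:two}
Let the input be a pair of independent samples from $\mu$, and let $P$ output one of them uniformly. Every density $f$ has a $(2,1)$-push with gain at least $\Var\sqrt f$.
\end{lemma}
\begin{proof}
Choose between the two samples with probability proportional to $f$. Write their values as $\sigma(1\pm t)/2$, with $t=0$ if $\sigma=0$. The pair contributes $\sigma t^2/2$ to the gain. Its contribution to the left side of (ii) is
\[
\tfrac\sigma4\big[(1+t)^2\log(1+t)+(1-t)^2\log(1-t)\big]\le\sigma t^2.
\]
Finally, if the values are $f_1,f_2$, then $\sigma t^2=(f_1-f_2)^2/(f_1+f_2)\ge(\sqrt{f_1}-\sqrt{f_2})^2$.
\end{proof}

\subsection{The Exchange Chain}

Let $G$ be a chain on $V$ with marginal $\pi$ and kernel $R$, and let $0<\beta\le1/2$. The chain $G_\beta$ has \emph{active} states $(v,1)$ of measure $(1-\beta)\pi(v)$ and \emph{dormant} states $(v,0)$ of measure $\beta\pi(v)$. Its weights between distinct states are
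\[
w\big((y,0),(x,1)\big)=\tfrac\beta4\pi(y)R(y,x),\qquad
w\big((y,0),(x,0)\big)=\tfrac\beta4\pi(y)\pi(x),
\]
extended symmetrically. All remaining weight is placed on self-loops. A buffered set $(S,S^+)$ of $G$ gives the buffered set
\begin{equation}\label{eq:lift}
\Big(S\times\{1\},\ \ (S\times\{1\})\cup(S^+\times\{0\})\Big)
\end{equation}
of $G_\beta$.

For a function $F$, let $F_1$ and $F_0$ be its restrictions to the active and dormant states. Since $R(y,y)\ge1/2$,
\begin{equation}\label{eq:gap}
\sum_{y,x}w(y,x)(F(x)-F(y))_+^2\ge\tfrac\beta4\Var_\pi F_0+\tfrac\beta8\E_\pi(F_1-F_0)^2\ge\tfrac\beta{16}\Var_\mu F.
\end{equation}

\begin{lemma}\label{lem:slot}
Let $M\ge e$, and let $f\le2M$ be a density on $G_\beta$.
\begin{enumerate}
\item[(a)] There is a $(10,1)$-push for $f$ with gain $\gtrsim(\beta/\log M)\Ent f$.
\item[(b)] Let $\ell\ge1$ and $Q(k)=\exp(\ell\log^2k)$. Suppose that $N_{Q(k)}(B)\ge k\pi(B)$ in $G$ whenever $2\le k\le K$ and $\pi(B)\le s_0$. Let $T\ge\log M$ satisfy $(2T)^3\le K$, and suppose that $\Ent f\le c\min\{s_0,\beta\}/T^2$ for a small absolute constant $c$. Then $f$ has an $(O(\ell T),O(\ell\log^2(2T)))$-push with gain
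\[
\gtrsim\min\{\beta T,\ 1/\log M\}\cdot\Ent f.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lem:boost} with $u=(f(x)-f(y))_+/f(x)$. The gain is at least $\sum w\,(\sqrt{f(x)}-\sqrt{f(y)})_+^2$. Now use \eqref{eq:gap} and \eqref{eq:hell}.

For (b), put $g=f-1$. By \eqref{eq:psi},
\begin{equation}\label{eq:tails}
\mu\big(|g|\ge\tfrac1{4T}\big)\lesssim T^2\Ent f,\qquad
\E_\mu\big[|g|\one_{|g|\ge1/(4T)}\big]\lesssim T\Ent f.
\end{equation}
For small $c$, this gives $\pi(|g_1|\ge\frac1{4T})\le s_0$ and $\pi(|g_0|\ge\frac1{4T})\le1/2$. For $j\ge0$, define
\[
\eps_j=2^j/T,\qquad k_j=2\min\{2^j,T\},\qquad W_j=\{v:|g_0(v)|<\eps_j/2\}.
\]
Put $\Xi=\E_\pi[|g_0|\one_{|g_0|\ge1/(2T)}]$. Summing a geometric series gives
\begin{equation}\label{eq:xi}
\sum_j\eps_j\,\pi(W_j^c)\le4\Xi.
\end{equation}

We construct four functions $u$, with gains $\gamma_1,\dots,\gamma_4$. Each has $U=O(1)$, satisfies \eqref{eq:price} with $\lambda=O(\ell T)$, and has $\log(1+u)=O(\ell\log^2(2T))$. Since $\log(1+u)$ is subadditive, Lemma~\ref{lem:boost} applies to a small constant multiple of their sum.

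\paragraph{Small deviations.}
Let $\bar g$ be $g$ clipped to $[-1/T,1/T]$, and take $u=T(\bar g(x)-\bar g(y))_+\le2$. On its support $f(y)\le2$, so $f(x)u\le(2T+2)(f(x)-f(y))$. By \eqref{eq:gap}, $\gamma_1\gtrsim\beta T\Var_\mu\bar g$.

\paragraph{Large dormant deviations.}
Consider pairs of dormant states of which one has $|g|\ge\frac1{2T}$ and the other has $|g|<\frac1{4T}$. Take $u=1$ on these pairs, oriented towards larger $f$. Here $f(y)\le2$ and $f(x)-f(y)\ge\frac1{4T}$, which gives \eqref{eq:price}. States of the second kind have $\pi$-measure at least $1/2$, so $\gamma_2\gtrsim\beta\Xi$.

\paragraph{Large positive active deviations.}
Let $B_j=\{\eps_j\le g_1<2\eps_j\}$. For $y\in W_j$ and $x\in B_j$, take
\[
u\big((y,0),(x,1)\big)=k_j^{-1}\min\{Q(k_j^3),\ 1/R(y,B_j)\}.
\]
Only $O(\log M)=O(T)$ nonempty sets $B_j$ have $2^j>T$. Hence $U\le\sum_{j:B_j\ne\emptyset}1/k_j=O(1)$. Since $\pi(B_j)\le s_0$, the expansion of $G$ gives
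\[
\gamma_3\ge\sum_j\frac{\eps_j}2\cdot\frac\beta{4k_j}\big(k_j^3\pi(B_j)-\pi(W_j^c)\big).
\]
On $B_j$ we have $T\Psi(f_1)\lesssim k_j^2\eps_j$, by \eqref{eq:psi} and $T\ge\log M$. Using \eqref{eq:xi},
\[
\gamma_3+\beta\Xi\gtrsim\beta T\,\E_\pi\big[\Psi(f_1)\one_{g_1\ge1/T}\big].
\]

\paragraph{Large negative active deviations.}
For $\eps_j\le1$, let $B'_j=\{\eps_j\le-g_1<2\eps_j\}$ and
\[
Z_j=\{y\in B'_j:R(y,W_j)<1/Q(k_j)\}.
\]
By expansion and reversibility,
\[
k_j\pi(Z_j)\le N_{Q(k_j)}(Z_j)\le\pi(W_j^c)+\pi(Z_j).
\]
Thus $k_j\pi(Z_j)\le2\pi(W_j^c)$. For $y\in B_j'\setminus Z_j$ and $x\in W_j$, take
\[
u\big((y,1),(x,0)\big)=\min\{k_j,1/\beta\}/R(y,W_j).
\]
Then $U\le1/2$ and $\gamma_4\ge\frac18\sum_j\eps_j\min\{\beta k_j,1\}(\pi(B'_j)-\pi(Z_j))$. Since $k_j=2T\eps_j$ here, \eqref{eq:xi} gives
\[
\gamma_4+\beta\Xi\gtrsim\min\{\beta T,1\}\,\E_\pi\big[\Psi(f_1)\one_{g_1\le-1/T}\big].
\]

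In the last two constructions, $\log(1+u)\lesssim\ell\log^2k_j\lesssim\ell k_j$. Each move starts at a value of $f$ at most $1+\eps_j/2$ and increases it by at least $\eps_j/2$. The final value divided by the increase is therefore at most $2+2/\eps_j\lesssim T/k_j$. This verifies \eqref{eq:price}.

\paragraph{Finishing the proof.}
By \eqref{eq:psi},
\[
\Ent f\lesssim\Var_\mu\bar g+(\E_\mu\bar g)^2+\E_\pi\big[\Psi(f_1)\one_{|g_1|\ge1/T}\big]+\beta\Xi\log M.
\]
Since $\E g=0$, \eqref{eq:tails} gives $(\E\bar g)^2\lesssim T^2(\Ent f)^2\le c\Ent f$. For small $c$, this term is absorbed by the left side. Multiplying by $\min\{\beta T,1/\log M\}$ bounds each remaining term by $O(\gamma_1+\dots+\gamma_4)$.
\end{proof}

\section{The Symmetrized Product}

Fix $b=200$. Let $H$ be a chain on $\Omega$, and let $m>n\ge1$ and $r\ge0$ be integers. A state of $H[m,n,r]$ consists of $m$ \emph{slots} $v_1,\dots,v_m\in\Omega$ and $b$ \emph{reserve blocks} $z_1,\dots,z_b\in\Omega^n$. The states carry the product measure, which we also call $\mu$. Consider the following step $P_0$, which produces new slots $x_1,\dots,x_m$.
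\begin{enumerate}
\item For $i\le m-n$, draw $x_i\sim P(v_i,\cdot)$. For $j\le n$, choose $x_{m-n+j}$ uniformly from the two entries $z_{1,j},z_{2,j}$.
\item Choose uniformly among the subsets of $[m]$ of size at most $r$, and resample those $x_i$ from $\mu$.
\item Let the first new reserve block be $z^*=(v_{m-n+1},\dots,v_m)$. Sample the other blocks afresh.
\item Permute the slots uniformly, and independently permute the blocks uniformly.
\end{enumerate}
This step preserves $\mu$. The kernel of $H[m,n,r]$ is $\frac12I+\frac14(P_0+P_0^*)$, where $P_0^*$ is the time reversal. For constant $m,n,r$, it can be computed in polynomial time.

The reserve is needed because Fact~\ref{fact:sym} gives no useful bound for the last few slots that we reveal. For those slots we will use Lemma~\ref{lem:two}.

\subsection{Completeness}

\begin{lemma}\label{lem:yes}
Let $(S,S^+)$ be a buffered set of $H$ with $\sigma=\mu(S)\le0.6$. Put $\zeta=m\,\mu(S^+\setminus S)+bn\,\mu(S^+)$.
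\begin{enumerate}
\item[(a)] The chain $H[m,n,0]$ has a buffered set $(A,A^+)$ with $\mu(A)=1-(1-\sigma)^m$ and $\mu(A^+\setminus A)\le\zeta$.
\item[(b)] If $m\sigma\ge100$ and $e^{-m\sigma/13}\le s\le1$, then $H[m,n,r]$ has a buffered set with $s\le\mu(A)\le8s$ and $\mu(A^+)\le e^{O(1+r+\zeta)}s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ count the slots in $S$, and let $Y^+$ count all slots and reserve entries in $S^+$. Along any step, forwards or backwards, the new value of $Y^+$ is at least the old value of $Y$ minus $r$. Hence $(\{Y\ge t\},\{Y^+\ge t-r\})$ is buffered for every $t$. Taking $t=1$ proves (a), since $\E[Y^+-Y]=\zeta$.

For (b), let $t$ be the largest integer with $\Pr[Y\ge t]\ge s$. The Chernoff bound gives $t<1.5m\sigma$. For $1\le i\le1.51m\sigma$,
\[
\frac{\Pr[Y=i-1]}{\Pr[Y=i]}=\frac{i(1-\sigma)}{(m-i+1)\sigma}\le7.
\]
Thus $\Pr[Y\ge i-1]\le8\Pr[Y\ge i]$ for all $i\le t+1$. In particular, $\Pr[Y\ge t]\le8s$.

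Given the set of slots in $S$, the variable $Y^+-Y$ is a sum of independent Bernoulli variables of total mean at most $2.5\zeta$. It is dominated by one such sum $Y'$ that is independent of $Y$. Therefore
\[
\Pr[Y^+\ge t-r]\le8^r\,\E[8^{Y'}]\,\Pr[Y\ge t]\le8^{r+1}e^{18\zeta}s.\qedhere
\]
\end{proof}

\subsection{The Steering Lemma}

\begin{lemma}\label{lem:steer}
There are absolute constants $c,C>0$ such that the following holds. Let $F$ be a $[0,1]$-valued function on $H[m,n,r]$ with mean $a=e^{-D}\in(0,2/3]$. Let $M\ge e$, $0<\theta\le1/\log M$, $\lambda\ge2$ and $L\ge C\log m$. If $r=0$, assume also that $M\ge100/a$.

Suppose that every density $f\le2M$ on $H$ with $\Ent f\le30D/n$ has a $(\lambda,L)$-push with gain at least $\theta\big(\Ent f-\frac D{200m}\big)$. Then, for $Q=e^{(2r+4)L}$,
\[
N_Q(F)\ge\xi\,a\,e^{c\Gamma},\qquad
(\xi,\Gamma)=
\begin{cases}
\big(1,\ \min\{\theta D,L/\lambda\}\big)&\text{if }r=0,\\
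\big(0.99,\ \min\{\theta D,L/\lambda,r\log M\}\big)&\text{if }r\ge1.
\end{cases}
\]
\end{lemma}
\begin{proof}
For a random starting state, define the inputs $y_i=v_i$ for $i\le m-n$ and $y_{m-n+j}=(z_{1,j},z_{2,j})$ for $j\le n$. These inputs and $z^*$ are independent. Let $P_i(y_i,\cdot)$ be the kernel used for slot $i$ in Step 1.

Let $\bar F$ be the average of $F$ over the permutations in Step 4. Let $p_i$ be its mean conditioned on the first block being $z^*$ and the first $i$ slots being $x_1,\dots,x_i$. Given the past, $f_i=p_i/p_{i-1}$ is a density in the variable $x_i$.

\paragraph{The steered process.}
We choose $x_1,x_2,\dots$ using sub-stochastic kernels $\kappa_i$ that depend on the past. With each step we associate a function $g_i$ and the number $Z_i=\E_{y_i}\sum_x\kappa_i(y_i,x)g_i(x)\ge1$. Put $\eta_i=\E_\mu[f_i\one_{f_i>M}]$.

If $\eta_i\le1/(100m)$, the step is \emph{light}. Let $g_i=f_i\one_{f_i\le M}/(1-\eta_i)$, which is a density bounded by $2M$, and let $\kappa_i$ be a push for $g_i$. For $i>m-n$ we use Lemma~\ref{lem:two}. For $i\le m-n$ we use the hypothesis. It applies because the stopping rule below ensures $p_{i-1}\ge a/100$, so Fact~\ref{fact:sym} gives
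\[
\Ent g_i\le2\Ent f_i+2\eta_i\le2\log(100/a)/n+2\eta_i\le30D/n.
\]
In both cases $Z_i=1+\gamma_i$, where the gain satisfies
\begin{equation}\label{eq:light}
\Ent g_i\le\frac D{200m}+O(\gamma_i/\theta).
\end{equation}
For $i>m-n$ this follows from \eqref{eq:hell}. If $r=0$, then $f_i\le100/a\le M$, so all steps are light and $\eta_i=0$.

If $\eta_i>1/(100m)$, the step is a \emph{jump}. Partition $\{f_i>M\}$ into the bands $\{2^jM<f_i\le2^{j+1}M\}$, for $j\ge0$ with $2^jM<e^{L/2}$, and one remaining top band. Some band $B$ has
\[
\E_\mu[f_i\one_B]\ge\frac1{100m(L+2)}\ge e^{-L/2}.
\]
Put $g_i=f_i\one_B$ and $\kappa_i(y,x)=\min\{e^L,1/\mu(B)\}\,\mu(x)\one_B(x)$. If $B$ is the top band or $\mu(B)\le e^{-L}$, then $Z_i\ge e^{L/2}$; call this jump \emph{terminal}. Otherwise $Z_i\ge M$ and $g_i\le2Z_i$.

Let $C_i$ be the sum of $\log(\kappa_j/P_j)(y_j,x_j)$ over the light steps $j\le i$. Stop at the first time $\tau\ge0$ at which
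\[
\sum_{i\le\tau}\log Z_i\ge\Gamma,\qquad\text{or}\qquad C_\tau>L,\qquad\text{or}\qquad p_\tau<a/100,\qquad\text{or}\qquad\tau=m.
\]
After time $\tau$, use $\kappa_i=P_i$. A terminal jump triggers the first condition, and so does the $r$-th jump.

\paragraph{Comparison with the chain.}
Fix $z^*$ and a trajectory $(y,x)$, and let $\kappa(y,x)=\prod_i\kappa_i(y_i,x_i)$. We have $C_\tau\le2L$, and there are at most $r$ jumps. Step 2 selects exactly the jump positions with probability at least $(m+1)^{-r}$. Hence $\kappa(y,x)$ is at most $e^{(r+2)L}(m+1)^r$ times the probability that Steps 1 and 2 produce $x$.

The product chain uses $P_0$ with probability $1/4$, and $\sum_x\kappa(y,x)\le1$. By the choice of $Q$,
\[
N_Q(F)\ge\E_{z^*,y}\min\Big\{1,\sum_x\kappa(y,x)e^Lp_m\Big\}\ge\E_{z^*,y}\sum_x\kappa(y,x)\min\{1,e^Lp_m\}.
\]
After time $\tau$, the sequence $p_i$ is a martingale. We may therefore replace the last minimum by $p_\tau\Lambda$, where $\Lambda=\min\{e^L,1/p_m\}$ if $\tau=m$, and $\Lambda=1$ otherwise.

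\paragraph{A change of measure.}
Define a probability measure $\Pr'$ by weighting each stopped trajectory by
\[
\frac{p_0}a\prod_{i\le\tau}\frac{g_i(x_i)}{Z_i}.
\]
On its support, $\xi\prod_{i\le\tau}g_i(x_i)\le p_\tau/p_0\le\prod_{i\le\tau}g_i(x_i)$. Put $\Delta=\log\Lambda+\sum_{i\le\tau}\log Z_i\ge0$. Jensen's inequality gives
\[
N_Q(F)\ge\xi a\,\E'e^{\Delta}\ge\xi a\,e^{\E'\Delta}.
\]
It remains to show that $\E'\Delta\ge c\Gamma$. Suppose otherwise. We bound the probability of each way of stopping.

\emph{Large gain.} By Markov's inequality, the first condition has probability at most $c$.

\emph{Large cost.} At a light step, the conditional $\E'$-mean of the increment of $C_i$ is at most $\lambda\gamma_i/(1+\gamma_i)\le\lambda\log Z_i$. Thus $\E'C_\tau\le\lambda c\Gamma\le cL$. Also, the conditional $\E'$-mean of $P_i/\kappa_i$ is at most $1/Z_i\le1$, so $\E'e^{-C_\tau}\le1$. By Fact~\ref{fact:markov}, $\Pr'[C_\tau>L]\le11c$.

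\emph{Small $p_\tau$.} We have $\E'[a/p_0]\le1$, and the conditional $\E'$-mean of each $1/g_i(x_i)$ is at most $1$. Hence $\E'[a/p_\tau]\le1/\xi$, and $\Pr'[p_\tau<a/100]\le0.02$.

\emph{Reaching the end with $p_m\le\sqrt a$.} Here $\log\Lambda\ge\min\{L,D/2\}\ge\Gamma/2$. This has probability at most $2c$.

\emph{Reaching the end with $p_m>\sqrt a$ and no terminal jump.} Let
\[
I=\log(p_0/a)+\sum\log g_i(x_i),
\]
where the sum is over all steps $i\le\tau$ other than a terminal jump. In the present case $I\ge D/2$. As above, $\E'e^{-I}\le1$, so it suffices to bound $\E'I$.

Fact~\ref{fact:sym}, applied to the blocks, gives $\E'\log(p_0/a)\le D/b$. At a nonterminal jump, $\log g_i\le2\log Z_i$. At a light step, we use stochastic domination and the fact that $t\log t$ has derivative at most $1+\log(2M)$ on $(0,2M]$. Together with \eqref{eq:light}, this bounds the conditional mean of $\log g_i(x_i)$ by
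\[
\frac{\Ent g_i+(1+\log(2M))\gamma_i}{1+\gamma_i}\le\frac D{200m}+O\Big(\frac{\log Z_i}\theta\Big).
\]
Since $\Gamma\le\theta D$, we obtain $\E'I\le D/100+O(cD)$. By Fact~\ref{fact:markov}, $\Pr'[I\ge D/2]\le0.22+O(c)$.

The five cases are exhaustive, but their probabilities sum to at most $0.24+O(c)$. This is a contradiction for small $c$.
\end{proof}

\section{Gap Amplification}

\begin{definition}
Let $C,\ell\ge1$ and $0<s\le1/K$. A \emph{$(K,C,\ell,s)$-reduction} is a polynomial-time reduction from 3SAT to chains such that:
\begin{itemize}
\item {\bf YES}: there is a buffered set with $s\le\mu(S)\le8s$ and $\mu(S^+)\le Cs$.
\item {\bf NO}: $N_{\exp(\ell\log^2k)}(B)\ge k\mu(B)$ whenever $2\le k\le K$ and $\mu(B)\le\sqrt s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:first}
For all large $K$ there is a $(K,K^{1/50},O(\log^2K),s)$-reduction with $\log(1/s)=O(\log K)$.
\end{lemma}
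\begin{proof}
We will choose a large absolute constant $h$, and then a small absolute constant $\eps$. Take the graph from Theorem~\ref{thm:start}. Define a chain $H$ on $V\cup E$ by
\[
w(v,e)=w(e,v)=\eps\omega_e\quad(v\in e),\qquad w(e,e)=2\eps\omega_e,\qquad
w(v,v)=\eps\sum_{e\ni v}\omega_e+\frac{1-8\eps\,\omega(E)}{|V|}.
\]
Its marginal is within total variation distance $8\eps W$ of the uniform distribution on $V$. Output $H[m,1,\lceil\eps m\rceil]$ for a large integer $m$, and set $s=e^{-\eta m/25}$.

\paragraph{Completeness.}
Let $S$ consist of the smaller side of the planted cut and the edges inside it. Adding the cut edges gives $S^+$. Then $0.9\eta\le\mu(S)\le0.6$ and $\mu(S^+\setminus S)\le4\eps$. Lemma~\ref{lem:yes}(b) gives the YES case with $C=e^{C_1\eps m}$, where $C_1$ does not depend on $h$ or $\eps$.

\paragraph{Soundness.}
Put $M=e^{\sqrt h}$, and let $f\le2M$ be a density on $H$. Apply Lemma~\ref{lem:boost} with $u(y,x)=\one[f(x)\ge f(y)+\eps]$. This gives a $(20M/\eps,1)$-push with gain at least
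\[
\eps\sum_{e=\{v,v'\}}\omega_e\big(|f(v)-f(v')|-2\eps\big).
\]
Integrating the NO condition of Theorem~\ref{thm:start} over the level sets of $f$ gives
\[
\sum_{e=\{v,v'\}}\omega_e|f(v)-f(v')|\ge\frac h2\,\E_{v,v'\in V}|f(v)-f(v')|\ge\frac h2\big(\E_\mu|f-1|-O(\eps WM)\big).
\]
By \eqref{eq:psi}, the gain is at least $\theta(\Ent f-O(\eps WM\sqrt h))$, with $\theta=\Theta(\eps\sqrt h)$.

A nonempty set of measure $e^{-D}\le\sqrt s$ has $D\ge\eta m/50$. For small $\eps$, Lemma~\ref{lem:steer} therefore applies with $\lambda=20M/\eps$ and $L=\lambda m$. All three terms in $\Gamma$ are $\Omega(\eps\sqrt h\,m)$. Hence
\[
N_Q(B)\ge\tfrac12e^{c_1\eps\sqrt h\,m}\mu(B),
\]
where $c_1$ does not depend on $h$ or $\eps$.

Choose $h$ with $c_1\sqrt h\ge100C_1$, then $\eps$, and finally $m=\lceil\log(2K)/(c_1\eps\sqrt h)\rceil$. The expansion is at least $K$, while $C\le K^{1/50}$ and $\log Q=O(m^2)=O(\log^2K)$. For small $\eps$ we also have $s\le1/K$.
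\end{proof}

\begin{lemma}\label{lem:round}
There is an absolute constant $C_2$ such that the following holds for all large $K'$. Put $J=\lceil C_2\log^2K'\rceil$. If there is a $(K,C,\ell,s)$-reduction with $K\ge(CJ)^{10}$, then there is a
\[
\big(K',\ O(1),\ O(C\ell+\log(1/s)),\ e^{-J}\big)\text{-reduction}.
\]
\end{lemma}
\begin{proof}
Let $G$ be the output of the given reduction. Put $\beta=1/\lceil CJ\rceil$, $n=\lceil1/s\rceil$ and $m=26Jn$. Output $G_\beta[m,n,1]$.

\paragraph{Completeness.}
The buffered set \eqref{eq:lift} has $\sigma\in[s/2,8s]$ and $\zeta=O(m\beta Cs+ns)=O(1)$. Since $m\sigma\ge13J$, Lemma~\ref{lem:yes}(b) applies with target measure $e^{-J}$.

\paragraph{Soundness.}
Fix $2\le k\le K'$ and a set of measure $e^{-D}$ with $D\ge J/2$. Let $t=C_3\log k$ for a large absolute constant $C_3$, and put $M=e^t$. It suffices to apply Lemma~\ref{lem:steer} with $\theta D\ge t$ and $L\ge\lambda t$, since then $\Gamma=t$. Let $C_4$ be another large absolute constant.

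If $D\ge C_4t^2/\beta$, use Lemma~\ref{lem:slot}(a). It gives $\theta=\Theta(\beta/t)$ and $\lambda=10$, so $\theta D\ge t$.

Otherwise, use Lemma~\ref{lem:slot}(b) with $T=C_4Ct$ and $s_0=\sqrt s$. Here $T=O(C\sqrt J)$ and $D=O(CJ^2)$, while $1/s\ge K\ge(CJ)^{10}$. For large $J$, we thus have $(2T)^3\le K$ and
\[
30D/n\le30Ds\le c\min\{\sqrt s,\beta\}/T^2.
\]
We obtain $\lambda=O(C\ell t)$ and $\theta=\Theta(\min\{C_4t/J,1/t\})$. Taking $C_4$ and then $C_2$ large gives $\theta\ge2t/J$, so again $\theta D\ge t$.

In both cases, some $L=O(C\ell t^2+\log m)$ meets all requirements. Since $\log m=O(\log(1/s))$, we have $\log Q=6L=O(C\ell+\log(1/s))\log^2k$.
\end{proof}

\begin{theorem}\label{thm:base}
For all large $K$ there is a $(K,O(1),O((\log\log K)^2),s)$-reduction with $\log(1/s)=\Theta(\log^2K)$.
\end{theorem}
\begin{proof}
Start from Lemma~\ref{lem:first} and apply Lemma~\ref{lem:round} three times. To reach a target $K'$, use the previous reduction with $K=\log^{50}K'$. The condition $K\ge(CJ)^{10}$ holds for large $K'$, because $C\le K^{1/50}$.

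After the first application, $C=O(1)$ and $\ell=(\log K')^{O(1)}$. After the second, $\ell=(\log\log K')^{O(1)}$. After the third,
\[
\ell=(\log\log K)^{O(1)}+O(\log^2K)=O((\log\log K')^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $q=\lceil C_5/\phi\rceil$ and $\beta=1/q$, for a large absolute constant $C_5$. Apply Theorem~\ref{thm:base} with $K=C_6X^3$, where $C_6$ is large compared with $C_5$. Then $\ell=O((\log\log X)^2)$, $s\le K^{-10}$ and $\log(1/s)=O(\log^2X)$.

Let $G$ be the disjoint union of $q$ equally weighted copies of the resulting chain. These copies let us adjust the size of the planted set. In the NO case, $G$ satisfies the expansion hypothesis of Lemma~\ref{lem:slot}(b) with $s_0=\sqrt s/q$. Put
\[
m=\lceil8\delta/s\rceil,\qquad n=\lceil\beta m\rceil,\qquad H^*=G_\beta[m,n,0].
\]
Finally, let $L=c_2\log d$ for a small absolute constant $c_2$, and let $Q=e^{4L}$.

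\paragraph{Completeness of the chain.}
Take the planted set in the first $j$ copies, and apply \eqref{eq:lift} and Lemma~\ref{lem:yes}(a). This gives buffered sets $(A_j,A_j^+)$ with $\mu(A_j^+\setminus A_j)=O(\beta\delta)$. We have $\mu(A_0)=0$ and $\mu(A_q)\ge1-e^{-4\delta}\ge1.5\delta$. Consecutive measures differ by $O(ms/q)=O(\beta\delta)$. Hence, for some $j$,
\begin{equation}\label{eq:yes}
(1+\beta)\delta\le\mu(A_j)\le\mu(A_j^+)\le(1+O(\beta))\delta.
\end{equation}

\paragraph{Soundness of the chain.}
Let $F$ be $[0,1]$-valued, with mean $a=e^{-D}\in[X^{-2}/2,\,2/3]$. Set $M=100/a$, so that $\log M=\Theta(D)$, and let
\[
T=\max\Big\{\log M,\ \min\Big\{\frac1\beta,\sqrt{\frac L{\ell\beta D}}\Big\}\Big\}.
\]
Then $T=O(X)$, and $30D/n=O(X^2s)$. For large $C_6$, Lemma~\ref{lem:slot}(b) therefore applies to every density required by Lemma~\ref{lem:steer}. The assumption on $d$ ensures that $L$ exceeds the required multiples of $\ell\log^2(2T)$ and $\log m$.

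We get $\lambda=O(\ell T)$ and $\theta=\Theta(\min\{\beta T,1/D\})$. Both $\theta D$ and $L/\lambda$ are $\gtrsim\min\{1,\sqrt{\beta LD/\ell}\}$. Thus
\begin{equation}\label{eq:no}
N_Q(F)\ge a\left(1+\Omega\left(\min\left\{1,\frac{\sqrt{\phi\log d\log(1/a)}}{\log\log X}\right\}\right)\right).
\end{equation}
The excess over $a$ on the right side is $\Omega(X^{-3})$.

\paragraph{Passing to a graph of degree $d$.}
Let $\eps=c_3/(QX^3)$ for a small absolute constant $c_3$. Round the weights of $H^*$ to a symmetric distribution $w'$ with $\|w'-w\|_1\le\eps$, without enlarging the support. We can do this so that every $Nw'(y,x)$ is an integer, for a polynomially bounded $N$.

The vertices of the graph are the $N$ triples $(y,x,j)$ with $1\le j\le Nw'(y,x)$. Those with first entry $y$ form the \emph{cloud} of $y$. Let $\mathcal M$ be the involution $(y,x,j)\mapsto(x,y,j)$, and let $\mathcal J$ average within clouds. On each cloud, place a power of an explicit constant-degree expander; such expanders exist on every number of vertices if loops and parallel edges are allowed. This gives a symmetric random-walk matrix $\mathcal E$ of degree $\eps^{-O(1)}$ with $\|\mathcal E-\mathcal J\|\le\eps$.

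Join two distinct vertices when the corresponding entry of $\mathcal{EME}$ is positive. The degree is $(QX)^{O(1)}$, which is at most $d$ for small $c_2$. All parameters other than the input formula are constants, so the reduction takes polynomial time.

In the YES case, \eqref{eq:yes} lets us choose $\lfloor\delta N\rfloor$ vertices from the clouds of $A_j$. All their neighbors lie in the clouds of $A_j^+$. Their vertex expansion is $O(\beta)$, which is at most $\phi$ for large $C_5$.

In the NO case, let $S$ have $aN$ vertices, and let $F(y)$ be its density in the cloud of $y$, taken to be $0$ for an empty cloud. Then $|\E_\mu F-a|\le\eps$. The function $g=\mathcal{JMJ}\one_S$ is the function $PF$ computed with the weights $w'$. Outside $S\cup\partial^V(S)$, the function $\mathcal{EME}\one_S$ vanishes. Since $\|\mathcal{EME}-\mathcal{JMJ}\|\le2\eps$, the sum of $g$ over those vertices is at most $2\eps N$. Hence
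\[
\frac{|S\cup\partial^V(S)|}N\ge\E\min\{1,Qg\}-2Q\eps\ge N_Q(F)-O(Q\eps).
\]
For small $c_3$, the errors are less than half of the excess in \eqref{eq:no}. This proves the NO case. \qed

\subsection{Proof of Corollary~\ref{cor:lrv}}

Use Theorem~\ref{thm:main} with parameters $\phi/10$ and $\delta=1/2$. Suppose that an algorithm always achieves expansion at most $\psi\le1/2$ on graphs with $\phiv(G)\le\phi$. Starting from $U=\emptyset$, run it on the graph obtained by deleting $U\cup\partial^V(U)$, and add its output to $U$. Repeat until $|U|\ge N/10$.

Consider a YES instance with planted set $S$. Inductively, $|\partial^V(U)|\le\psi|U|$, so at most $N/5$ vertices have been deleted before each call. Both $S$ and $V\setminus(S\cup\partial^V(S))$ retain at least $N/4$ vertices. Their boundaries lie in $\partial^V(S)$, which has size at most $\phi N/20$. The smaller of the two shows that the promise holds at each call.

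At the end, $N/10\le|U|\le0.6N$. If $|U|>N/2$, replace $U$ by $V\setminus(U\cup\partial^V(U))$. We obtain a set of between $N/10$ and $N/2$ vertices with expansion at most $6\psi$. For the value of $\psi$ in the corollary, a NO instance has no such set. The procedure therefore decides 3SAT. \qed

\begin{thebibliography}{99}\small

\bibitem{AMS} C.~Amb\"uhl, M.~Mastrolilli and O.~Svensson. Inapproximability results for maximum edge biclique, minimum linear arrangement, and sparsest cut. \emph{SIAM J. Comput.}, 2011.

\bibitem{Bon} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.

\bibitem{EMM} O.~Etesami, S.~Mahloujifar and M.~Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. SODA 2020.

\bibitem{FHL} U.~Feige, M.~Hajiaghayi and J.~R.~Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.}, 2008.

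\bibitem{GL} S.~Ghoshal and A.~Louis. New approximation bounds for small-set vertex expansion. arXiv:2311.17001, 2023.

\bibitem{Khot} S.~Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. \emph{SIAM J. Comput.}, 2006.

\bibitem{LM} A.~Louis and Y.~Makarychev. Approximation algorithms for hypergraph small-set expansion and small-set vertex expansion. \emph{Theory of Computing}, 2016.

\bibitem{LRV} A.~Louis, P.~Raghavendra and S.~Vempala. The complexity of approximating vertex expansion. FOCS 2013.

\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 1986.

\bibitem{USC} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{UG} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{RS} P.~Raghavendra and D.~Steurer. Graph expansion and the Unique Games Conjecture. STOC 2010.

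\bibitem{RST} P.~Raghavendra, D.~Steurer and M.~Tulsiani. Reductions between expansion problems. CCC 2012.

\bibitem{RVW} O.~Reingold, S.~Vadhan and A.~Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders. \emph{Ann. of Math.}, 2002.

\end{thebibliography}
\end{document}
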